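\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\co}{co}
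\DeclareMathOperator{\tr}{tr}

\title[The Optimal Entropy Bound for Open Covers]
{The Optimal Entropy Bound for Mean Dimension of Open Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how large the mean dimension of a
finite open cover can be in terms of its cardinality and its topological
entropy. For covers with at most $m\geq2$ members and entropy at most $h$,
the answer is $\min\{m,\,mh\log(e+1/(mh))\}$. This improves Barak's bound
of order $m^{4/3}h^{1/3}$, and shows that mean dimension is not bounded by
a multiple of entropy even for two-element covers. The upper bound also
holds for amenable and sofic group actions. It follows from an inequality
for joins of finite covers, whose proof rests on a topological form of
Maurey's estimate for convex hulls. The matching examples combine a random
construction with the Borsuk--Ulam theorem.
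\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mean dimension, which goes back to Gromov~\cite{Gro}, counts the real
parameters needed per unit of time to describe an orbit. Lindenstrauss and
Weiss~\cite{LW} proved that it vanishes on systems of finite topological
entropy. Both invariants are suprema of quantities attached to a single
open cover. We find the sharp relation between these two quantities.

Below, $X$ is a nonempty compact metrizable space, covers are finite,
logarithms are natural, and $[l]=\{1,\dots,l\}$. The letters $C,c$ denote
positive absolute constants which may change from line to line. The order
of a cover is the largest number of its members sharing a point, minus
one. For an open cover $\cU$, let $\cD(\cU)$ be the least order of an open
refinement, and let $\cN(\cU)$ be the least size of a subcover. The join
$\cU\vee\cV$ consists of the sets $U\cap V$ with $U\in\cU$, $V\in\cV$.
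Given a homeomorphism $T$ of $X$, put
$\cU_0^{n-1}=\bigvee_{i=0}^{n-1}T^{-i}\cU$ and
\[
\mdim(X,T,\cU)=\lim_{n\to\infty}\frac{\cD(\cU_0^{n-1})}n,\qquad
\htop(X,T,\cU)=\lim_{n\to\infty}\frac{\log\cN(\cU_0^{n-1})}n.
\]

Garc\'ia-Ramos and Gutman~\cite{GG} asked whether a cover of zero entropy
must have zero mean dimension. Barak~\cite{Bar} showed that it must. He
proved that the join $\cW$ of $n$ open covers, each with at most $m$
members and with $N$ members in total, satisfies
\begin{equation}\label{eq:barak}
\cD(\cW)^3\leq Cm^2N^2\log\cN(\cW)\leq Cm^4n^2\log\cN(\cW).
\end{equation}
Hence $\mdim(X,T,\cU)\leq C|\cU|^{4/3}\htop(X,T,\cU)^{1/3}$. He left the
optimality of this estimate open.

For $m=2$ the same finite problem arises in learning theory. Frick,
Hosseini, Myzelev, Narnapatti and Vasileuski~\cite{FHMNV} proved a
topological version of the Figiel--Lindenstrauss--Milman
inequality~\cite{FLM}. Building on their work, Zhang~\cite{Zha} bounded the
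list replicability number of a binary concept class, and with it the
quantity he calls face width. In our notation his theorem gives, for
two-element covers,
\begin{equation}\label{eq:zhang}
\cD(\cW)\leq805\log(2\cN(\cW))\log(2n),
\end{equation}
and he shows that this order is attained when $\cN(\cW)$ is comparable to
$n$, and along certain other families. However, when $\cN(\cW)$ grows
exponentially in $n$, the right side of~\eqref{eq:zhang} has order
$n\log n$. So~\eqref{eq:zhang} gives no information on mean dimension.

Our main result strengthens both inequalities, up to the values of the
constants. Let
\[
\Psi(u)=u\log(e+1/u)\quad(u>0),\qquad\Psi(0)=0.
\]
This function is continuous and increasing.

\begin{Theorem}\label{thm:main}
Let $\cU_0,\dots,\cU_{n-1}$ be open covers of $X$ with at most $m$ members
each. Put $\cW=\bigvee_i\cU_i$, $d=\cD(\cW)$ and $M=\cN(\cW)$. If
$d\geq1$, then
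\begin{equation}\label{eq:main}
d\leq Cm\log\Big(\frac{eM}d\Big)\log\Big(e+\frac nd\Big).
\end{equation}
In all cases,
\begin{equation}\label{eq:normalized}
\frac{\cD(\cW)}n\leq C\,\Psi\Big(\frac{m\log\cN(\cW)}n\Big).
\end{equation}
\end{Theorem}

Since $n,d\leq N$, inequality~\eqref{eq:main} implies
$d^3\leq CmN^2\log M$, which contains~\eqref{eq:barak}. Its dynamical form
is the following.

\begin{Corollary}\label{cor:dyn}
For every homeomorphism $T$ of $X$ and every open cover $\cU$,
\[
\mdim(X,T,\cU)\leq C\,\Psi\big(|\cU|\,\htop(X,T,\cU)\big).
\]
\end{Corollary}

Section~\ref{sec:dyn} extends this to amenable and sofic groups. The bound
is attained for every cardinality and every entropy up to $1$.

\begin{Theorem}\label{thm:sharp}
For every integer $m\geq2$ and every $0<h\leq1$ there are a system $(X,T)$
and an open cover $\cU$ such that
\[
|\cU|\leq m,\qquad\htop(X,T,\cU)\leq h,\qquad
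\mdim(X,T,\cU)\geq c\,\Psi(mh).
\]
\end{Theorem}

One always has $\mdim(X,T,\cU)\leq|\cU|-1$. Thus, for all $m\geq2$ and
$h>0$, the supremum of $\mdim(X,T,\cU)$ over systems and covers with
$|\cU|\leq m$ and $\htop(X,T,\cU)\leq h$ lies between two absolute
multiples of
\[
\min\Big\{m,\ mh\log\Big(e+\frac1{mh}\Big)\Big\}.
\]
For two-element covers, \eqref{eq:main} and the trivial bounds $d\leq n$,
$d<M$ are also sharp for all finite values of $n$ and $M$.

\begin{Proposition}\label{prop:binary}
There is $c>0$ with the following property. If positive integers $n,M,d$
satisfy
\[
d\leq c\min\{n,\ M,\ \log(eM/d)\log(e+n/d)\},
\]
then some space has $n$ open covers with at most two members each whose
join satisfies $\cN(\cW)\leq M$ and $\cD(\cW)\geq d$.
\end{Proposition}

For large $m$, we prove that the finite inequality~\eqref{eq:main} is sharp
only when $\log M$ is large in terms of $m$ and $n/d$. This is the range
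that occurs in dynamics. We have not settled the remaining finite range,
and we have not tried to optimize constants.

As in~\cite{Bar}, the proof starts from a minimal subcover and maps $X$
into a convex hull. In place of the volume estimate used there, we prove
that convex hulls in $\ell_p$ are close to polyhedra of low dimension
(Theorem~\ref{thm:width}). We first move a polyhedron of large codimension
off the hull, using the Hessian trace estimate of~\cite{FHMNV}. We then
convert this into a deformation that halves dimension. This two-step
scheme, avoidance followed by approximation in the stable range, is due to
Huo, Ouyang, Shi and Tsukamoto~\cite{HOST}, who use it in the Euclidean
norm. Zhang's proof likewise passes through the complement of the set to be
compressed. For convex hulls the errors of successive halvings form a
geometric series, so the scheme can be iterated. Finally, a sampling
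argument encodes the covers by sparse vectors. This gives the linear
dependence on $m$ and keeps $m$ out of the last logarithm
in~\eqref{eq:main}.

\section{A width bound for convex hulls}\label{sec:width}

All polyhedra are compact. For a symmetric operator $Q$ we write
$Q[w]=\langle Qw,w\rangle$. The \emph{Alexandrov width} $a_d(K)$ of a
compact set $K\subseteq\ell_p^N$ is the infimum of
$\sup_{x\in K}\|x-\psi(\varphi(x))\|_p$ over polyhedra $P$ of dimension at
most $d$ and continuous maps $\varphi\colon K\to P$,
$\psi\colon P\to\R^N$.

\begin{Theorem}\label{thm:width}
Let $2\leq p<\infty$ and $H\geq1$. Let $(v^\omega)_{\omega\in\Omega}$ be a
finite family in the unit ball of $\ell_p^N$, let $\mu$ be a probability
vector on $\Omega$, and put
\[
K=\Big\{\sum_\omega\lambda_\omega v^\omega:\ \sum_\omega\lambda_\omega=1,\
0\leq\lambda_\omega\leq e^H\mu_\omega\Big\}.
\]
Then $a_d(K)\leq250\sqrt{pH/d}$ for every integer $d\geq1$.
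\end{Theorem}

For uniform $\mu$ and $H\geq\log|\Omega|$, the polytope $K$ is the whole
convex hull of the family. The theorem is then a topological counterpart of
the covering estimates of Maurey~\cite{Pis} and Carl~\cite{Car}. We keep
its notation throughout this section.

\subsection{Avoiding the convex hull}

\begin{Lemma}\label{lem:select}
Let $\Sigma$ be a polyhedron of dimension at most $s$. Let $Q(y)$,
$y\in\Sigma$, be a continuous family of symmetric $N\times N$ matrices,
each with at least $s+1$ negative eigenvalues. Then there is a continuous
$w\colon\Sigma\to\R^N$ with $Q(y)[w(y)]<0$ for all $y$.
\end{Lemma}

\begin{proof}
By compactness, we may replace $Q$ by a piecewise linear approximation of
$Q+\eta I$, for small $\eta>0$, which dominates $Q$ and still satisfies the
hypothesis. The negative part $Q_-(y)$ is then continuous and semialgebraic
in $y$, and has rank at least $s+1$. The set
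$\{(y,u):Q_-(y)u=0\}$ has dimension at most $s+(N-s-1)<N$, so its
projection to $\R^N$ omits some vector $u$. Take $w(y)=Q_-(y)u$.
\end{proof}

The next proof builds a separating functional by small second-order steps,
in the manner of discrepancy algorithms such as~\cite{PV}.

\begin{Lemma}\label{lem:avoid}
Let $6\leq d\leq N$, and let $\Sigma\subseteq\R^N$ be a polyhedron of
dimension at most $N-d$. There is a continuous $u\colon\Sigma\to\R^N$ such
that $\|u(y)\|_p\leq15\sqrt{pH/d}$ and $y+u(y)\notin K$ for all
$y\in\Sigma$.
\end{Lemma}

\begin{proof}
Put $\alpha=\sqrt{3pH/(d-3)}$, $\beta=H/\alpha$, $p'=p/(p-1)$ and
$\eta=N^{-1/p'}$. Consider the smooth convex functions
\[
G(\theta)=\frac1\beta\log\sum_\omega\mu_\omega
e^{\beta\langle\theta,v^\omega\rangle},\qquad
R(\theta)=\sum_{i=1}^N(\theta_i^2+\eta^2)^{p'/2}-1
\]
on $\R^N$. Both vanish at $0$, and $R(\theta)\leq\|\theta\|_{p'}^{p'}$.
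Jensen's inequality gives
\begin{equation}\label{eq:support}
\langle\theta,x\rangle\leq G(\theta)+\alpha\qquad(x\in K).
\end{equation}

The Hessian of $G$ satisfies
$G''[w]\leq\beta\sum_\omega\nu_\omega\langle w,v^\omega\rangle^2$, where
$\nu_\omega$ is the probability vector proportional to
$\mu_\omega e^{\beta\langle\theta,v^\omega\rangle}$. The Hessian of $R$ is
diagonal, with
\[
R''_{ii}\geq(p-1)^{-1}(\theta_i^2+\eta^2)^{p'/2-1}.
\]
By H\"older's inequality with exponents $p/2$ and $p/(p-2)$,
\[
\sum_i\frac{(v_i^\omega)^2}{R''_{ii}}
\leq(p-1)\|v^\omega\|_p^2\,(R(\theta)+1)^{1-2/p}.
\]
Therefore $\tr((R'')^{-1}G'')\leq3p\beta$ on the compact set $\{R\leq2\}$.
It follows that on this set $G''-\alpha R''$ has at most
$3p\beta/\alpha=d-3$ nonnegative eigenvalues.

Write $G_y(\theta)=G(\theta)-\langle\theta,y\rangle$. Fix a large integer
$J$ and put $\tau=\sqrt{2/J}$. We construct continuous maps
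$\theta_0=0,\theta_1,\dots,\theta_J\colon\Sigma\to\{R\leq2\}$. Given
$\theta_j$, consider the form
\[
w\longmapsto G''[w]-\alpha R''[w]
+\alpha\tau^{-4}\big(\langle\nabla G_y,w\rangle^2
+\langle\nabla R,w\rangle^2\big),
\]
with all derivatives taken at $\theta_j(y)$. It has at least $N-d+1$
negative eigenvalues. Lemma~\ref{lem:select} gives a continuous $w(y)$ on
which it is negative, and we normalize so that $R''[w(y)]=1$. Then
\[
G''[w]<\alpha,\qquad|\langle\nabla G_y,w\rangle|\leq\tau^2,\qquad
|\langle\nabla R,w\rangle|\leq\tau^2.
\]
Moreover, $w$ is bounded independently of $y,j,J$, because $R''$ is
uniformly positive definite on $\{R\leq2\}$. Put
$\theta_{j+1}=\theta_j+\tau w$. By Taylor's formula,
\[
R(\theta_{j+1})=R(\theta_j)+\frac1J+O(\tau^3),\qquad
G_y(\theta_{j+1})\leq G_y(\theta_j)+\frac\alpha J+O(\tau^3),
\]
with implied constants independent of $y,j,J$. Since $J\tau^3=2\tau$, for
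large $J$ all the maps take values in $\{R\leq2\}$, and $\theta=\theta_J$
satisfies $R(\theta(y))\geq1/2$ and $G_y(\theta(y))<2\alpha$. In
particular, $\|\theta(y)\|_{p'}\geq1/2$.

Let $u(y)$ be the unique vector with $\|u(y)\|_p=6\alpha$ and
$\langle\theta(y),u(y)\rangle=6\alpha\|\theta(y)\|_{p'}$. It depends
continuously on $y$. For $x\in K$, \eqref{eq:support} gives
\[
\langle\theta(y),x-y\rangle<3\alpha\leq\langle\theta(y),u(y)\rangle,
\]
so $x\neq y+u(y)$. Finally, $6\alpha\leq15\sqrt{pH/d}$ because $d\geq6$.
\end{proof}

\subsection{The compression argument}

A map is \emph{$l$-connected} if all its homotopy fibers are
$(l-1)$-connected. We use the Blakers--Massey theorem in the following
form~\cite[Theorem~2.3]{Goo}. If $A_1,A_2$ are open sets in a space and
both inclusions $A_1\cap A_2\to A_i$ are $l$-connected, then the map from
$A_1\cap A_2$ to the homotopy pullback of
$A_1\to A_1\cup A_2\leftarrow A_2$ is $(2l-1)$-connected.

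Let $B\subseteq\R^N$ be the interior of an $N$-dimensional convex polytope.
For $y\in\R^N$ put
\[
\Gamma_y=\{w\neq0:y+sw\in B\text{ for some }s>0\}.
\]
This is $\R^N\setminus\{0\}$ if $y\in B$, and it is convex otherwise. For
compact $Y\subseteq\R^N$, let $\cM_B(Y)$ be the space of continuous
$F\colon Y\to\R^N$ with $F(y)\in\Gamma_y$ for all $y$, in the uniform
topology. Define
\[
\iota_Y\colon B\setminus Y\to\cM_B(Y),\qquad\iota_Y(z)(y)=z-y.
\]
The following lemma is a local form of Spanier--Whitehead duality. Results
of this kind are classical; compare~\cite{ST}.

\begin{Lemma}\label{lem:duality}
If $d\geq3$ and $\Sigma\subseteq\R^N$ is a polyhedron of dimension at most
$N-d$, then $\iota_\Sigma$ is $(2d-3)$-connected.
\end{Lemma}

\begin{proof}
Write $\cM=\cM_B$. Triangulate $\Sigma$ so that
$\Sigma_0=\Sigma\setminus B$ is a full subcomplex. We prove, by induction
on the number of simplices of a subcomplex $Y$, that $\iota_Y$ is
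$(2l-3)$-connected whenever $l\geq3$ and $\dim Y\leq N-l$.

If $Y\subseteq\Sigma_0$, then $B\setminus Y$ and $\cM(Y)$ are both nonempty
and convex, so $\iota_Y$ is a homotopy equivalence.

Suppose next that $Y=\sigma$ is a simplex not contained in $\Sigma_0$. Then
$\sigma_0=\sigma\setminus B$ is a proper face, possibly empty. Choose
$y_0\in\sigma$, with $y_0\in\sigma_0$ if $\sigma_0\neq\varnothing$.
Evaluation at $y_0$ is a homotopy equivalence
$\cM(\sigma)\to\Gamma_{y_0}$. If $\sigma_0$ is empty, this holds because
$\sigma$ is contractible. Otherwise both spaces are contractible. Indeed,
$\cM(\sigma)$ is the preimage of the convex set $\cM(\sigma_0)$ under the
restriction map
\[
C(\sigma,\R^N\setminus\{0\})\to C(\sigma_0,\R^N\setminus\{0\}),
\]
which is a fibration and a homotopy equivalence.

Now consider a ray from $y_0$ with direction in $\Gamma_{y_0}$. It leaves
$\sigma$ strictly before it leaves $B$. Otherwise its exit point from $B$
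would lie in $\sigma_0$, and so would the whole segment from $y_0$ to that
point. Hence each such ray meets the open set $B\setminus\sigma$ in a
nonempty interval. A partition of unity gives a continuous choice of a
point in each interval, and $B\setminus\sigma$ deformation retracts onto
these points. So $z\mapsto z-y_0$ is a homotopy equivalence
$B\setminus\sigma\to\Gamma_{y_0}$, and therefore $\iota_\sigma$ is one too.

In the remaining case, choose a maximal simplex $\sigma$ of $Y$ not
contained in $\Sigma_0$, and obtain $Y'$ by deleting its interior. The open
sets $B\setminus Y'$ and $B\setminus\sigma$ have union
$B\setminus\partial\sigma$ and intersection $B\setminus Y$. By general
position, the inclusion of $B\setminus Y$ into either of them is
$(l-1)$-connected. Thus $B\setminus Y$ maps by a $(2l-3)$-connected map to
the homotopy pullback of the first row of
\[
\begin{array}{ccccc}
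B\setminus Y'&\longrightarrow&B\setminus\partial\sigma&\longleftarrow&
B\setminus\sigma\\
\downarrow&&\downarrow&&\downarrow\\
\cM(Y')&\longrightarrow&\cM(\partial\sigma)&\longleftarrow&\cM(\sigma).
\end{array}
\]
By induction the outer vertical maps are $(2l-3)$-connected and the middle
one is $(2l-1)$-connected. So the induced map of homotopy pullbacks is
$(2l-3)$-connected. Since the interior of $\sigma$ lies in $B$, the map
$\cM(\sigma)\to\cM(\partial\sigma)$ is a pullback of the restriction
fibration for maps into $\R^N\setminus\{0\}$. The homotopy pullback of the
second row is therefore equivalent to its ordinary pullback $\cM(Y)$.
\end{proof}

\begin{Proposition}\label{prop:halve}
Let $d\geq6$, let $P$ be a polyhedron of dimension at most $2d-3$, and let
$f\colon P\to K$ be continuous. There are a polyhedron $P'$ of dimension at
most $d-1$ and continuous maps $g\colon P\to P'$, $f'\colon P'\to K$ such
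that
\[
\|f'(g(x))-f(x)\|_p\leq60\sqrt{pH/d}\qquad(x\in P).
\]
\end{Proposition}

\begin{proof}
If $d>N$, take $P'=K$. Otherwise put $\eps=15\sqrt{pH/d}$ and
$\delta=\eps/(4N)$. Let $\Sigma$ consist of the points of
$[-1-2\eps,1+2\eps]^N$ with at least $d$ coordinates in
$\delta(\Z+\frac12)$. Take $u\colon\Sigma\to\R^N$ from
Lemma~\ref{lem:avoid}.

Triangulate $P$ so that the image of each simplex has diameter at most
$\eps/4$. Choose an open convex polytope $B_0$ lying between the closed
$\ell_p$ balls of radii $5\eps/4$ and $3\eps/2$ about $0$. For a simplex
$\Delta$ put
\[
B_\Delta=\co\{f(x):x\text{ a vertex of }\Delta\}+B_0.
\]
These sets increase with $\Delta$, and hence so do the spaces
$\cM_{B_\Delta}(\Sigma)$. Define
\[
F(x)(y)=f(x)-u(y)-y\qquad(x\in P,\ y\in\Sigma).
\]
This is never zero, since $y+u(y)\notin K$. For $x\in\Delta$ we have
$f(x)-u(y)\in B_\Delta$. Thus $F$ maps $\Delta$ continuously into
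$\cM_{B_\Delta}(\Sigma)$.

By induction over the simplices, we construct a map
$z\colon P\to\R^N\setminus\Sigma$ with $z(\Delta)\subseteq B_\Delta$,
together with a homotopy from $F$ to $\iota_\Sigma\circ z$ which stays in
$\cM_{B_\Delta}(\Sigma)$ over each $\Delta$. Both extend from
$\partial\Delta$ to $\Delta$ by Lemma~\ref{lem:duality}, because
$\dim\Delta\leq2d-3$. The resulting map satisfies
$\|z(x)-f(x)\|_p\leq7\eps/4$.

Each $z(x)$ lies in the box defining $\Sigma$ but not in $\Sigma$. By
compactness there is $0<\eta<\delta/2$ such that each $z(x)$ has at most
$d-1$ coordinates within $\eta$ of $\delta(\Z+\frac12)$. Let
$s\colon\R\to\R$ round to the nearest point of $\delta\Z$ outside the
$\eta$-neighborhood of $\delta(\Z+\frac12)$, and interpolate linearly
inside it. Apply $s$ to every coordinate of $z$ to obtain $g$. Then $g(P)$
lies in a finite part $P'$ of the $(d-1)$-skeleton of the cubical grid with
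vertex set $\delta\Z^N$, and $\|g(x)-f(x)\|_p\leq2\eps$.

Let $f'$ be the nearest-point projection onto $K$ in $\ell_p$, which is
continuous by strict convexity. It moves $g(x)$ by at most $2\eps$. The
total error is at most $4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Since $a_d(K)\leq1$, we may assume $d\geq5$. Put $d_j=2+2^j(d-1)$, so that
$d_0-1=d$ and $d_{j+1}-1=2d_j-3$. Choose $J$ with $d_J-1\geq N$. Starting
with the identity map of $K$, apply Proposition~\ref{prop:halve} with the
parameters $d_{J-1},\dots,d_0$ in turn. We obtain a map $K\to K$ which
factors through a polyhedron of dimension at most $d$ and moves points by
at most
\[
60\sum_{j\geq0}\sqrt{\frac{pH}{2^j(d-1)}}\leq250\sqrt{pH/d}.\qedhere
\]
\end{proof}

\section{The main estimate}\label{sec:main}

\subsection{Short lists from samples}

We need a rule which extracts a short list of observed symbols from a
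sample, in such a way that some symbol is listed with probability bounded
below. The use of histograms and a random order is borrowed from correlated
sampling~\cite{Bro,Hol}.

Put $t=2^{11}m$ and $I=[m]\times[t]$. The \emph{histogram} of a word in
$[m]^t$ is the set of $(j,l)\in I$ such that $j$ occurs in the word at
least $l$ times. It has exactly $t$ elements. Fix a linear order on $I$.
For two words with histograms $S,S'$, define their \emph{list}
$L\subseteq S$ as follows. If $|S\cap S'|<t/2$, put $L=\varnothing$.
Otherwise, $L$ consists of those $\kappa\in S$ for which at most a quarter
of the elements of $S$ preceding $\kappa$ belong to $S'$.

\begin{Lemma}\label{lem:list}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix the order, and draw all $2t$ letters independently from a
distribution $\nu$ on $[m]$. Then some $\kappa\in I$ satisfies
$\PP(\kappa\in L)\geq1/32$.
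\item Fix the two words, and choose the order uniformly at random. Then
$\E\exp(|L|/16)\leq e^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Some $j$ has $\nu_j\geq1/m$, and then $\PP((j,1)\in S)\geq1/8$. Let
$\kappa$ be the first element of $I$ with $\PP(\kappa\in S)\geq1/8$.
Conditionally on $S$, each element preceding $\kappa$ belongs to $S'$ with
probability less than $1/8$. By Markov's inequality, the condition on the
predecessors of $\kappa$ holds with conditional probability at least $1/2$.
So with probability at least $1/16$ it holds and $\kappa\in S$.

If $n_j,n_j'$ count the occurrences of $j$ in the two words, then
\[
\E|S\setminus S'|=\frac12\sum_j\E|n_j-n_j'|
\leq\frac12\sum_j\sqrt{2t\nu_j}\leq\sqrt{tm/2}.
\]
Hence $\PP(|S\cap S'|<t/2)\leq\sqrt{2m/t}=1/32$, and (a) follows.

(b) We may assume $|S\cap S'|\geq t/2$. By Hoeffding's inequality for
sampling without replacement~\cite{Hoe}, the probability that at most a
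quarter of the first $l$ elements of $S$ lie in $S'$ is at most $e^{-l/8}$.
If $|L|>l$, this event occurs for some $l'\geq l$. Thus
$\PP(|L|>l)\leq9e^{-l/8}$, and summation gives
$\E\exp(|L|/16)\leq1+9e^{1/16}<e^3$.
\end{proof}

\subsection{Maps associated to minimal subcovers}

We return to the notation of Theorem~\ref{thm:main}. Write
$\cU_i=\{U_i^1,\dots,U_i^m\}$, adding empty sets if necessary. Choose
$\cA\subseteq[m]^n$ with $|\cA|=M$ such that the sets
$W_a=\bigcap_iU_i^{a_i}$, $a\in\cA$, cover $X$. Let
$(\lambda_a)_{a\in\cA}$ be a partition of unity subordinate to this cover.

We use the following fact~\cite[Proposition~2.4]{LW}. If a compact space
maps continuously to a polyhedron of dimension at most $l$, and some open
cover of the image pulls back to a refinement of $\cV$, then
$\cD(\cV)\leq l$.

\begin{Proposition}\label{prop:flat}
Let $H\geq1$, and let $Z\subseteq X$ be a nonempty closed set on which
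$\lambda_a\leq e^H/M$ for all $a$. For every integer $k\geq1$,
\[
\cD(\cW|_Z)\leq k+CmH\log(e+n/k).
\]
\end{Proposition}

\begin{proof}
Let $\mu$ be the uniform distribution on $\Omega=\cA^{2t}$, and put
$H'=2tH$. For $x\in Z$, the product distribution
$\lambda^x=\lambda(x)^{\otimes2t}$ satisfies $\lambda^x\leq e^{H'}\mu$.

For each $0\leq i<n$, the $i$th symbols of the entries of
$\omega\in\Omega$ form two words of length $t$. Let $L_i(\omega)$ be their
list with respect to an order $\prec_i$ on $I$. Choosing these orders
independently at random and using Lemma~\ref{lem:list}(b), we find orders
for which
\[
\sum_\omega\mu_\omega\exp\Big(\frac1{16}\sum_i|L_i(\omega)|\Big)\leq e^{3n}.
\]
Put $s=16(3n+H'+5)$, and call $\omega$ \emph{long} if
$\sum_i|L_i(\omega)|>s$. The long elements have $\mu$-measure at most
$e^{-H'-5}$. Hence they have $\lambda^x$-measure less than $1/64$ for every
$x\in Z$.

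Let $v^\omega$ be the zero vector if $\omega$ is long, and otherwise the
indicator vector of $\{(i,\kappa):\kappa\in L_i(\omega)\}$. Then
$\|v^\omega\|_p\leq s^{1/p}$. Define
$f(x)=\sum_\omega\lambda^x_\omega v^\omega$. This continuous map has two
properties.
\begin{enumerate}[label=(\roman*)]
\item If $f_{i,(j,l)}(x)>0$, then $x\in U_i^j$. Indeed, some $a$ with
$\lambda_a(x)>0$ has $a_i=j$.
\item For all $x\in Z$ and all $i$, some $\kappa$ has
$f_{i,\kappa}(x)\geq1/64$. This follows from Lemma~\ref{lem:list}(a).
\end{enumerate}

Put $k'=k+\lceil mH\rceil$ and $p=\max\{2,\log(s/k')\}$. Then
\[
s^{1/p}\leq e\,(k')^{1/p},\qquad p\leq C\log(e+n/k).
\]
Apply Theorem~\ref{thm:width} to the vectors $s^{-1/p}v^\omega$, with
parameter $H'$ and dimension $d_1=\lceil10^{11}pH'\rceil$. We obtain a
polyhedron $P$ of dimension at most $d_1$ and maps $\varphi\colon Z\to P$
and $\psi$ such that
\[
\|f(x)-\psi(\varphi(x))\|_p\leq(k')^{1/p}/200\qquad(x\in Z).
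\]
At most $k'$ coordinates of this difference exceed $1/200$ in absolute
value. Following~\cite{HOST}, we record the excess. Let $r(x)$ be obtained
from $f(x)-\psi(\varphi(x))$ by applying
$u\mapsto\operatorname{sgn}(u)(|u|-1/200)_+$ to every coordinate. Then $r$
is continuous, it takes values in a finite union $P'$ of coordinate cubes
of dimension at most $k'$, and
\[
\|f(x)-\psi(\varphi(x))-r(x)\|_\infty\leq1/200.
\]

For each $(\kappa_i)_i\in I^n$, consider the open set
\[
\{(y,w)\in P\times P':(\psi(y)+w)_{i,\kappa_i}>1/200\text{ for all }i\}.
\]
By (ii), these sets cover the image of $(\varphi,r)$. By (i), the preimage
of each lies in a member of $\cW$. Therefore $\cD(\cW|_Z)\leq d_1+k'$,
which is the required bound.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\leq k\leq M$ be an integer, and put
\[
Z=\{\max_a\lambda_a\leq2/k\},\qquad O=\{\max_a\lambda_a<2/k\}.
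\]
If $Z$ is nonempty, Proposition~\ref{prop:flat} applies with
$H=\log(eM/k)$. Intersect the resulting refinement of $\cW|_Z$ with the
open set $O$, and add the sets $\{\lambda_a>1/k\}\subseteq W_a$. The latter
cover $X\setminus O$, and fewer than $k$ of them contain any given point.
Hence
\[
d\leq2k+Cm\log(eM/k)\log(e+n/k).
\]
Recall that $d<M$. If $d\geq4$, the choice $k=\lfloor d/4\rfloor\geq d/8$
gives~\eqref{eq:main}. If $1\leq d<4$, then~\eqref{eq:main} is immediate,
since both logarithms are at least $1$.

Inequality~\eqref{eq:normalized} is clear when $d\leq m\log M$, because
$\Psi(u)\geq u$. Otherwise $d\geq1$ and $M\geq2$. In this case it follows
from~\eqref{eq:main} and the bounds $\log(eM/d)\leq3\log M$ and
$n/d\leq n/(m\log M)$.
\end{proof}

\section{Dynamical consequences}\label{sec:dyn}

We pass to the limit in the same way as~\cite{Bar}.

\subsection{Classical and amenable actions}

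\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Use~\eqref{eq:normalized} with $\cU_i=T^{-i}\cU$ and $m=|\cU|$. The result
follows from the continuity of $\Psi$ as $n\to\infty$.
\end{proof}

\begin{Remark}
For an action of a countable amenable group $G$, the quantities
$\mdim(X,G,\cU)$ and $\htop(X,G,\cU)$ are the limits of $\cD(\cU^F)/|F|$
and $\log\cN(\cU^F)/|F|$ along a F\o lner sequence, where
$\cU^F=\bigvee_{g\in F}g^{-1}\cU$; see~\cite[Theorem~6.1]{LW}. Applying
\eqref{eq:normalized} to $\cU^F$ gives
\[
\mdim(X,G,\cU)\leq C\,\Psi\big(|\cU|\,\htop(X,G,\cU)\big).
\]
\end{Remark}

\subsection{The sofic case}

Consider an action on $X$ of a countable group $G$ with a sofic
approximation $\Sigma=(\sigma_i\colon G\to\operatorname{Sym}(n_i))_i$, and
fix a compatible metric $\rho$. For finite nonempty $F\subseteq G$ and
$\delta>0$, let $Z_i(F,\delta)$ be the closed set of $x\in X^{n_i}$ with
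\[
\sum_{a=1}^{n_i}\rho(gx_a,x_{\sigma_i(g)a})^2\leq\delta^2n_i
\qquad(g\in F).
\]
Let $\cW_i(F,\delta)$ be the restriction of the product cover $\cU^{n_i}$
to this set. As in~\cite{Li,GG}, define $\mdim_\Sigma(X,G,\cU)$ and
$h_\Sigma(X,G,\cU)$ by applying $\inf_{F,\delta}\limsup_i$ to
\[
\frac{\cD(\cW_i(F,\delta))}{n_i}\qquad\text{and}\qquad
\frac{\log\cN(\cW_i(F,\delta))}{n_i},
\]
respectively. Both ratios are $-\infty$ when $Z_i(F,\delta)$ is empty. Set
$\Psi(-\infty)=-\infty$.

\begin{Theorem}
Every open cover $\cU$ of $X$ satisfies
\[
\mdim_\Sigma(X,G,\cU)\leq C\,\Psi\big(|\cU|\,h_\Sigma(X,G,\cU)\big).
\]
\end{Theorem}

\begin{proof}
The cover $\cW_i(F,\delta)$ is the join of the $n_i$ pullbacks of $\cU$
under the coordinate maps. So~\eqref{eq:normalized} compares the two ratios
above for all $i,F,\delta$. Since $\Psi$ is continuous and increasing, the
comparison is preserved by upper limits and infima.
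\end{proof}

\section{Optimality}\label{sec:sharp}

Our examples are joins of products, like the polytopes which show that the
Figiel--Lindenstrauss--Milman inequality is sharp~\cite{FLM} and the
matrices derived from them in~\cite{FHMNV,Zha}. For two-element covers it
is enough to separate antipodal points. To gain the factor $m$ we impose
further odd equations, which depend on the refinement under consideration.

\subsection{The covers}

Fix integers $q,k,t\geq1$. Let $E_l\subseteq\R^l$ be the space of vectors
$(f(1),\dots,f(l))$, where $f$ is a real polynomial of degree less than
$l/2$. It has dimension $\lceil l/2\rceil$, and its nonzero elements have
fewer than $l/2$ zero entries. Let $E=E_k\otimes E_q$ be the space of
$k\times q$ matrices with columns in $E_k$ and rows in $E_q$. Then
$\dim E\geq kq/4$. We write $x_\gamma$ for the rows of $x\in E$ and
$|\cdot|$ for Euclidean norms. By compactness there is $0<\eta<1/2$ such
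that:
\begin{itemize}
\item each nonzero $x\in E$ has at least $k/2$ rows with
$|x_\gamma|\geq2\eta|x|$;
\item each nonzero $u\in E_q$ has at least $q/2$ entries with
$|u_j|>\eta|u|$.
\end{itemize}

Elements of $\Lambda=[k]\times[q]\times\{\pm1\}$ are called
\emph{literals}. The literal $(\gamma,j,s)$ lies in \emph{row} $\gamma$,
and it is \emph{present} at $x\in E$ if
\[
|x_\gamma|<\eta|x|\qquad\text{or}\qquad s\,x_{\gamma j}>\eta|x_\gamma|.
\]
This is an open condition. No literal is present at $0$. At any $x\neq0$,
at least a quarter of the $2q$ literals of each row are present.

Let $Y$ be the closed unit ball of $E^t$. For $\theta\in\Lambda^t$ define
the open subset
\[
U_\theta=\{y\in Y:|y|<1,\text{ or }\theta_g\text{ is present at }y_g
\text{ for some }g\in[t]\}.
\]
A \emph{block} consists of a row $\gamma_g$, for each $g\in[t]$, together
with an enumeration of the $2q$ literals in that row. For $o\in[2q]$, let
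$\theta(o)\in\Lambda^t$ be the tuple of $o$th literals. The $2q$ sets
$U_{\theta(o)}$ cover $Y$.

Given blocks indexed by $0\leq b<n$, we write $\gamma_g(b)$ and
$\theta_b(o)$ for their data and $\cU_b$ for their covers. Let
$\cW=\bigvee_b\cU_b$, and let $\cW^r$ be the product cover of $Y^r$.

\begin{Lemma}\label{lem:cover}
For any choice of blocks, $\cN(\cW^r)\leq(t4^k)^r(2qkt+1)r$.
\end{Lemma}

\begin{proof}
Choose $g\in[t]$ and one literal from each of the $k$ rows. Consider the
set of $y\in Y$ such that $|y|<1$ or all the chosen literals are present at
$y_g$. It lies in one member of every $\cU_b$, namely the member whose
$g$th literal is a chosen one. Hence a product of $r$ such sets lies in a
member of $\cW^r$.

With uniform independent choices, the product contains a given point of
$Y^r$ with probability at least $(t4^k)^{-r}$. Membership depends only on
which factors of the point lie in $\partial Y$ and on which literals are
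present. There are at most $2^{(2qkt+1)r}$ such patterns. By the union
bound, $(t4^k)^r(2qkt+1)r$ independent products cover $Y^r$ with positive
probability.
\end{proof}

\subsection{Random blocks}

Equip $\Lambda$ and $\Lambda^t$ with the uniform probability measures and
the corresponding inner products. Let $\cF$ be the class of functions
$F(\theta)=\prod_gf_g(\theta_g)$ with $f_g\colon\Lambda\to[-1,1]$. A
\emph{selection} is a sequence $z=(z_b)\in[2q]^n$. It determines the member
$W_z=\bigcap_bU_{\theta_b(z_b)}$ of $\cW$ and the average
\[
\E_zF=\frac1n\sum_bF(\theta_b(z_b)).
\]
Put $\eps=16^{-t}$. Part (b) of the next lemma is a transference statement
of the type used in~\cite{GT,Gow}. For us it is essential that the required
value of $n/(qk)$ does not depend on $q$.

\begin{Lemma}\label{lem:random}
There are an absolute constant $C_1\geq2$ and a number
$\delta=\delta(q,t)>0$, with $1/\delta\in\Z$, such that for all $k$ and all
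$n\geq C_1^tqk$ one can choose $n$ blocks with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A_1,\dots,A_t\subseteq[k]$ each have at least $k/2$ elements,
then at least $2^{-t-1}n$ blocks satisfy $\gamma_g(b)\in A_g$ for all $g$.
\item If $F\in\co\cF$ and $\|F\|_2^2\leq2\delta$, then $\E_zF\leq\eps$ for
every selection $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose the blocks independently and uniformly. By Chernoff's bound, (a)
fails with probability at most $2^{kt}\exp(-2^{-t}n/8)$. This is less than
$1/2$ for large $C_1$.

Put $\zeta=(\eps/(8eq))^2$ and
$J=\lceil256\eps^{-2}\log(1/\zeta)\rceil$, and choose
$\delta\leq\zeta\eps^2/256$ with $1/\delta\in\Z$. Let $\cF_0$ consist of
the products of $\{\pm1\}$-valued factors. Then $|\cF_0|\leq2^{2qkt}$ and
$\co\cF_0=\co\cF$. Call an average $F'$ of $J$ members of $\cF_0$
\emph{thin} if $\{F'>\eps/2\}$ has measure at most $\zeta$.

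Each $\theta_b(o)$ is uniformly distributed. So, for a fixed thin $F'$, the
event $\max_oF'(\theta_b(o))>\eps/2$ has probability at most $2q\zeta$. The
probability that it occurs for at least $\eps n/4$ blocks is at most
\[
(8eq\zeta/\eps)^{\eps n/4}=\zeta^{\eps n/8}.
\]
There are at most $2^{2qktJ}$ thin functions, and
$2^{2qktJ}\zeta^{\eps n/8}<1/2$ once $n\geq C\eps^{-3}qkt$. For large $C_1$
we can therefore choose blocks which satisfy (a) and
\begin{equation}\label{eq:thin}
\E_zF'\leq\eps/2+\eps/4\qquad\text{for all thin }F'\text{ and all }z.
\end{equation}

Now take $F$ and $z$ as in (b). Let $F'$ be the average of $J$ independent
random members of $\cF_0$, each with mean $F$. The set $\{F>\eps/4\}$ has
measure at most $32\delta/\eps^2\leq\zeta/8$. At each point, Hoeffding's
inequality gives
\[
\PP(F'-F>\eps/4)\leq e^{-J\eps^2/32}\leq\zeta/8.
\]
By Markov's inequality, $F'$ is thin with probability at least $3/4$. Also,
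$\E_z|F'-F|$ has expectation at most $J^{-1/2}\leq\eps/16$, so it is at
most $\eps/4$ with probability at least $3/4$. Choosing $F'$ with both
properties and using~\eqref{eq:thin}, we get $\E_zF\leq\eps$.
\end{proof}

Fix blocks as in Lemma~\ref{lem:random}. Let $\chi\colon[0,\infty)\to[0,1]$
be continuous, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$.
Let $\operatorname{cl}\colon\R\to[-1,1]$ be the nearest-point map. For
nonzero $x\in E$, define functions on $\Lambda$ by
\[
\rho^x(\gamma,j,s)=\chi\Big(\frac{|x_\gamma|}{|x|}\Big),\qquad
\xi^x(\gamma,j,s)=s\,\chi\Big(\frac{|x_\gamma|}{|x|}\Big)
\operatorname{cl}\Big(\frac{x_{\gamma j}}{\eta|x_\gamma|}\Big),
\]
with value $0$ when $x_\gamma=0$. The map $x\mapsto\xi^x$ is continuous and
odd. The function $(\rho^x-\xi^x)/2$ takes values in $[0,1]$ and vanishes
on every literal present at $x$.

\begin{Lemma}\label{lem:forms}
For each selection $z$ there are positive semidefinite operators
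$Q_1,\dots,Q_t$ on $L^2(\Lambda)$, each of trace at most $1/\delta$, such
that every $y\in W_z\cap\partial Y$ satisfies
\[
\sum_{g:\,y_g\neq0}Q_g[\xi^{y_g}]>\delta^2.
\]
\end{Lemma}

\begin{proof}
Consider sequences $F^1,F^2,\dots$ in $\cF$ with $\E_zF^l>\eps$ for all $l$
and $|\langle F^l,F^{l'}\rangle|\leq\delta$ for $l\neq l'$. Such a sequence
has fewer than $1/\delta$ terms. Otherwise the average of its first
$1/\delta$ terms would have squared norm at most $2\delta$, contradicting
Lemma~\ref{lem:random}(b). Take a longest sequence, write
$F^l=\prod_gf_g^l$, and put
\[
Q_g[\xi]=\sum_l\langle\xi,f_g^l\rangle^2.
\]
Then $\tr Q_g\leq1/\delta$. If $F=\prod_gf_g\in\cF$ has $\E_zF>\eps$, then
by maximality $|\langle F,F^l\rangle|>\delta$ for some $l$. This inner
product equals $\prod_g\langle f_g,f_g^l\rangle$, so
$Q_g[f_g]>\delta^2$ for every $g$.

Suppose $y\in\partial Y$ violates the stated inequality. If $y_g\neq0$, put
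$w_g=(\rho^{y_g}-\xi^{y_g})/2$ and $\bar w_g=\rho^{y_g}/2$. If $y_g=0$, put
$w_g=\bar w_g=1$. Regard these as functions of $\theta_g$. By
Lemma~\ref{lem:random}(a), $\E_z\prod_g\bar w_g\geq4^{-t}/2$. Moreover,
\[
\prod_g\bar w_g-\prod_gw_g
=\sum_{g:\,y_g\neq0}\Big(\prod_{g'<g}w_{g'}\Big)\frac{\xi^{y_g}}2
\Big(\prod_{g'>g}\bar w_{g'}\Big).
\]
The $g$th summand lies in $\cF$, and $Q_g[\xi^{y_g}/2]\leq\delta^2$. Its
$\E_z$-average is therefore at most $\eps$. Hence
\[
\E_z\prod_gw_g\geq4^{-t}/2-t\,16^{-t}>0.
\]
So for some $b$, no entry of $\theta_b(z_b)$ is present at the
corresponding $y_g$. Thus $y\notin W_z$.
\end{proof}

\subsection{A lower bound for the dimension}

We recall two classical facts~\cite{HW}. A compact metrizable space which
maps to a $d$-dimensional polyhedron with fibers of dimension at most $l$
has dimension at most $d+l$. A compact metrizable space of dimension $l$
embeds in $\R^{2l+1}$. The second fact and the Borsuk--Ulam theorem give
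the following.
\begin{enumerate}[label=\textup{(BU)}]
\item If a continuous map from $S^{D-1}$ to a compact metrizable space of
dimension at most $l$ identifies no antipodal pair, then $2l+1\geq D$.
\end{enumerate}
In particular, mapping to the nerve shows that an open cover of $S^{D-1}$
in which no member contains an antipodal pair has order at least $(D-1)/2$.

\begin{Proposition}\label{prop:lower}
If $k\geq16t\delta^{-3}$ and the blocks are chosen as in
Lemma~\ref{lem:random}, then $\cD(\cW^r)\geq rtkq/16-1$ for every $r\geq1$.
\end{Proposition}

\begin{proof}
Let $\cV$ be an open refinement of $\cW^r$ of order $d$. A subordinate
partition of unity $\varphi=(\varphi_V)_{V\in\cV}$ maps $Y^r$ to the nerve
of $\cV$, which has dimension $d$. For each $V$ choose selections
$z^1,\dots,z^r$ with $V\subseteq\prod_iW_{z^i}$. Let $Q_{V,i,g}$ be the
operators which Lemma~\ref{lem:forms} assigns to $z^i$. Put
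\[
Q_{i,g}(y)=\sum_V\varphi_V(y)Q_{V,i,g},\qquad
\Pi_{i,g}(y)=\big(Q_{i,g}(y)-(\delta^2/t)\mathrm{Id}\big)_+.
\]
The positive part $\Pi_{i,g}(y)$ is a continuous function of $\varphi(y)$.
Its rank is at most $t\delta^{-3}$, since $\tr Q_{i,g}(y)\leq1/\delta$.

The map $\tilde\xi(x)=|x|\xi^x$, extended by $\tilde\xi(0)=0$, is odd and
continuous on $E$. On the sphere $\partial(Y^r)$ define
\[
\Theta(y)=\Big(\varphi(y),\
\big(\Pi_{i,g}(y)\,\tilde\xi(y_{i,g})\big)_{i\in[r],\,g\in[t]}\Big).
\]
Its image maps to the nerve, with fibers contained in linear spaces of
dimension at most $rt^2\delta^{-3}$. So the image has dimension at most
$d+rt^2\delta^{-3}$.

Suppose $\Theta(y)=\Theta(-y)$. Then $\Pi_{i,g}(y)=\Pi_{i,g}(-y)$, and
oddness gives $\Pi_{i,g}(y)\tilde\xi(y_{i,g})=0$. Whenever $y_{i,g}\neq0$,
it follows that
\[
Q_{i,g}(y)[\xi^{y_{i,g}}]\leq(\delta^2/t)\|\xi^{y_{i,g}}\|_2^2
\leq\delta^2/t.
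\]
Choose $i$ with $y_i\in\partial Y$ and sum over $g$. Some $V$ with
$\varphi_V(y)>0$ must then satisfy
\[
\sum_{g:\,y_{i,g}\neq0}Q_{V,i,g}[\xi^{y_{i,g}}]\leq\delta^2.
\]
As $y\in V$, this contradicts Lemma~\ref{lem:forms}. Hence (BU) applies and
gives
\[
2(d+rt^2\delta^{-3})+1\geq rt\dim E\geq rtkq/4.
\]
The assumption on $k$ completes the proof.
\end{proof}

\subsection{Proofs of the optimality statements}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $q=\lfloor m/2\rfloor\geq m/3$. Given $k,t$ and $n$ blocks, let
$X=Y^\Z\times\{0,\dots,n-1\}$. With $\sigma$ the shift, define
\[
T(y,b)=(y,b+1)\quad(b<n-1),\qquad T(y,n-1)=(\sigma y,0).
\]
Let $\cU$ consist of the $2q\leq m$ open sets
$\{(y,b):y_0\in U_{\theta_b(o)}\}$, $o\in[2q]$.

On each of the $n$ pieces of $X$, the cover $\cU_0^{rn-1}$ is refined by a
pullback of $\cW^{r+1}$. On a closed copy of $Y^r$ in the piece $b=0$, it
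restricts to $\cW^r$. Using Lemma~\ref{lem:cover}, we get
\begin{equation}\label{eq:system}
\htop(X,T,\cU)\leq\frac{\log t+k\log4}n,\qquad
\mdim(X,T,\cU)\geq\limsup_{r\to\infty}\frac{\cD(\cW^r)}{rn}.
\end{equation}

Suppose first that $qh\leq1/C_1$. Let $t\geq1$ be the largest integer with
$C_1^t\leq1/(qh)$, so that $t\geq c\log(e+1/(mh))$. Take
$k\geq16t\delta^{-3}$ and $n=\lceil2k/h\rceil$. Then
$C_1^tqk\leq n\leq3k/h$, so we may choose the blocks by
Lemma~\ref{lem:random}. By~\eqref{eq:system} and
Proposition~\ref{prop:lower}, the entropy of $\cU$ is at most $2k/n\leq h$,
and
\[
\mdim(X,T,\cU)\geq\frac{tkq}{16n}\geq\frac{tqh}{48}\geq c\,\Psi(mh).
\]

Now suppose that $qh>1/C_1$, so that $\Psi(mh)\leq Cmh$. Take $t=k=1$,
$n=\lceil2/h\rceil$ and arbitrary blocks. In this case no literal is
present at both $x$ and $-x$. So no member of $\cW^r$ contains an antipodal
pair of $\partial(Y^r)$, and (BU) gives $2\cD(\cW^r)+1\geq rq/2$.
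By~\eqref{eq:system}, the entropy of $\cU$ is at most $h$, and its mean
dimension is at least $q/(4n)\geq qh/12\geq c\,\Psi(mh)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Take $q=1$ and
\[
t=\min\big\{6d,\ \lfloor\log_4(n/(24d))\rfloor\big\},\qquad
k=\lceil6d/t\rceil.
\]
If $c$ is small enough, then $t\geq1$ and
$k\leq1+\frac12\log_2(eM/d)$. It follows, again for small $c$, that
\[
6d\leq tk\leq12d,\qquad n\geq2tk4^t,\qquad t2^k\leq M.
\]
The $t2^k$ sets described in the proof of Lemma~\ref{lem:cover} cover $Y$.
Thus $\cN(\cW)\leq M$ for any choice of blocks.

Let $y\in\partial Y$. Each nonzero $y_g$ has at least $k/2$ rows with
$|y_{g,\gamma}|\geq\eta|y_g|$. In such a row exactly one literal is present
at $y_g$, and only the other one is present at $-y_g$. Hence a uniformly
random block satisfies $y\notin U_{\theta(1)}$ and
$-y\notin U_{\theta(2)}$ with probability at least $4^{-t}$. This event
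depends only on these rows and their signs, for which there are at most
$3^{tk}$ possibilities. Since $3^{tk}\exp(-4^{-t}n)<1$, we can choose $n$
blocks so that the event holds for at least one block at every
$y\in\partial Y$. Then no member of $\cW$ contains an antipodal pair of
$\partial Y$. By (BU), $2\cD(\cW)+1\geq tk/2\geq3d$, so $\cD(\cW)\geq d$.
\end{proof}

\end{document}
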